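\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Betti numbers of configuration spaces of surfaces via exact forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Drummond-Cole and Knudsen for all Betti numbers of the unordered configuration spaces of surfaces of finite type. The closed orientable case follows from the fact that multiplication by the symplectic form has maximal rank on exact polynomial differential forms.
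\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a surface of finite type, that is, a closed connected surface with finitely many points removed, and let
\[
B_k(\Sigma)=\{S\subset\Sigma : |S|=k\}
\]
be its $k$th unordered configuration space. Drummond-Cole and Knudsen \cite{DCK} determined the rational Betti numbers $\beta_i(B_k(\Sigma))$ for all $i$, $k$, and $\Sigma$. We give a simpler proof of their theorem. The formulas are located as follows.

\begin{center}
{\def\arraystretch{1.2}
\begin{tabular}{cc}
Surface & Betti numbers\\ \hline
Nonorientable, closed or open & Proposition \ref{prop:nonorientable}\\
Orientable and open & Proposition \ref{prop:open}\\
Orientable and closed & Corollaries \ref{cor:betti} and \ref{cor:DCK}
\end{tabular}}
\end{center}

Several cases predate \cite{DCK}: the plane \cite{Arnold}, once-punctured orientable surfaces \cite{BC}, the sphere \cite{Salvatore}, the projective plane \cite{Wang}, and closed nonorientable surfaces \cite{Knudsen}. The torus was treated independently by Maguire \cite{Maguire} and Schiessl \cite{Schiessl}. Our arguments for nonorientable and open surfaces are essentially the known ones. In particular, Huang and Ramos \cite{HR} have already explained the open orientable case by the Lefschetz property of an exterior algebra.

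The difficulty lies in the closed orientable surface $\Sigma_g$. The proof in \cite{DCK} passes through two explicit deformation retractions, treats the stable and unstable ranges separately, and then computes the joint kernel of two operators by coupled recurrences in the genus. The closest later work is that of Pagaria \cite{Pagaria}, who refined the answer to include weights and the symplectic group action, and obtained a rational generating function with positive numerator. His method is to decompose the cochains into irreducible representations of $\mathfrak{sp}(2g)$, starting from hook representations of $\mathfrak{sl}(2g)$.\footnote{This description rests on our recollection of \cite{Pagaria} and on the summary in \cite{HR}.} Our Theorem \ref{thm:series} should be regarded as a form of his generating function. What we contribute is the proof.

Like \cite{DCK}, we start from Knudsen's Chevalley--Eilenberg model. Its dual contains the algebra of polynomial differential forms on a symplectic vector space of dimension $2g$. Taking cohomology first with respect to the de Rham differential leaves two copies of the space of exact forms, together with two further classes. The rest of the differential acts on each copy as multiplication by the symplectic form $\omega$. On exact $j$-forms, this multiplication is the restriction of an injective map if $j<g$ and a quotient of a surjective map if $j\ge g$. Its rank is therefore known, and this finishes the computation.

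The whole argument occupies Sections \ref{sec:proof1} and \ref{sec:proof2}. Besides the model, it uses only the Poincar\'e lemma and the Lefschetz property of an exterior algebra. It treats all $g$, $i$, and $k$ at once, with no induction on the genus and no decomposition into symplectic representations, and it expresses the Betti numbers through single sums of nonnegative terms. Section \ref{sec:proof3} rewrites these sums as the alternating double sums of \cite{DCK}.

Two steps have counterparts in the earlier proofs. The removal of an acyclic ideal at the start of Section \ref{sec:proof1} is dual to \cite[Lemma 5.1]{DCK}, and the Poincar\'e lemma is dual to the acyclicity statement in \cite[Lemma 5.4]{DCK}. Both are proved here. Numbering in \cite{DCK} refers to the arXiv version.

\section{Recollections}

\subsection{Conventions}

All vector spaces are rational, and $\Sym$ denotes the free graded-commutative algebra. Our complexes have a cohomological degree, recorded by the variable $t$, and a weight, recorded by $u$. Differentials preserve weight. We write $P_V$ for the Poincar\'e series of a bigraded space $V$, and we set
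\[
P_\Sigma=\sum_{i,k\ge0}\beta_i(B_k(\Sigma))\,t^iu^k,\qquad z=tu.
\]
The symbol $[\,\cdot\,]$ is $1$ if the enclosed condition holds and $0$ otherwise. We take $\binom ab=0$ unless $0\le b\le a$, and we write $\binom{a}{b,c}=\binom{a}{b+c}\binom{b+c}{b}$. The coefficient of $z^i$ in $(1-z)^{-r}$ is denoted $\mu_r(i)$, so that $\mu_r(i)=\binom{r+i-1}{r-1}$ for $r\ge1$ and $\mu_0(i)=[i=0]$.

Suppose that $\theta$ is a cocycle of degree $2$ and weight $2$ in a commutative differential graded algebra $M$, and adjoin an exterior generator $s$ with differential $\theta$. The long exact sequence of the subcomplex $M\subset M\oplus sM$ gives
\begin{equation}\label{eq:cone}
P_{H(M\oplus sM)}=P_{\coker\theta}+tu^2P_{\ker\theta},
\end{equation}
where $\theta$ acts on $H(M)$ by multiplication.

\subsection{A model for configuration spaces}

Let $\Q^w$ be the orientation sheaf of $\Sigma$. Define graded spaces $U$, of weight $1$, and $W$, of weight $2$, by
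\[
U^i=H_c^{2-i}(\Sigma;\Q^w)^\vee,\qquad W^i=H_c^{3-i}(\Sigma;\Q)^\vee .
\]
Equip $A_\Sigma=\Sym(U\oplus W)$ with the derivation $D$ that vanishes on $U$ and whose restriction $W\to\Sym^2U$ is dual to the cup product
\[
H_c^*(\Sigma;\Q^w)^{\otimes2}\longrightarrow H_c^*(\Sigma;\Q).
\]
This is the weightwise dual of the Chevalley--Eilenberg complex of \cite{Knudsen}, up to signs that can be absorbed into the generators. The following theorem is our only input on configuration spaces, and it is also the starting point of \cite{DCK}. An earlier version for closed oriented manifolds is due to F\'elix and Thomas \cite{FT}.

\begin{thm}[{\cite[Theorem 1.1]{Knudsen}}]\label{thm:model}
The Betti number $\beta_i(B_k(\Sigma))$ is the dimension of the part of $H(A_\Sigma,D)$ of degree $i$ and weight $k$.
\end{thm}

\subsection{The Lefschetz property}

Let $\Lambda=\Lambda[y_1,\dots,y_{2g}]$, let $\omega=\sum_{a=1}^g y_{2a-1}y_{2a}$, and write $L$ for multiplication by $\omega$. The next lemma is classical.

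\begin{lemma}\label{lem:lefschetz}
The map $L:\Lambda^j\to\Lambda^{j+2}$ is injective for $j\le g-1$ and surjective for $j\ge g-1$.
\end{lemma}

\begin{proof}
For $g=1$, the space $\Lambda$ is an $\mathfrak{sl}_2$-module with raising operator $L$: it is the sum of the standard module $\langle1,\omega\rangle$ and the trivial module $\Lambda^1$. Taking tensor powers makes $\Lambda$ an $\mathfrak{sl}_2$-module for every $g$, with raising operator $L$ and with the Cartan element acting on $\Lambda^j$ by $j-g$. In a finite-dimensional module, the raising operator is injective on eigenspaces of negative eigenvalue and surjects onto those of positive eigenvalue.
\end{proof}

It follows that the cokernel of $L$ on $\Lambda$ has Poincar\'e polynomial
\[
q_g(z)=\sum_{j=0}^g q_{g,j}z^j,\qquad q_{g,j}=\binom{2g}{j}-\binom{2g}{j-2},
\]
and that the kernel has Poincar\'e polynomial $\sum_{j=0}^g q_{g,j}z^{2g-j}$.

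\section{Nonorientable and open surfaces}

\subsection{Nonorientable surfaces}

Let $N_{h,n}$ be the connected sum of $h\ge1$ projective planes with $n$ points removed.

\begin{proposition}\label{prop:nonorientable}
For all $i,k\ge0$ and $n\ge1$,
\begin{align*}
\beta_i(B_k(N_{h,0}))&=[i\le k]\,\mu_{h-1}(i)+[i\le k+1]\,\mu_{h-1}(i-3),\\
\beta_i(B_k(N_{h,n}))&=[i\le k]\,\big(\mu_{h+n-2}(i)+\mu_{h+n-2}(i-1)\big).
\end{align*}
\end{proposition}

\begin{proof}
By Poincar\'e duality, $U$ has one generator of degree $0$ and $h+n-1$ generators of degree $1$. If $n=0$, then $W$ has $h-1$ generators of degree $2$ and one of degree $3$. If $n\ge1$, then $W$ has only $h+n-2$ generators of degree $2$. In both cases $\Sym^2U$ lies in degrees at most $2$, so $D=0$. Hence
\[
P_{N_{h,0}}=\frac{1+t^3u^2}{(1-u)(1-z)^{h-1}},\qquad
P_{N_{h,n}}=\frac{1+z}{(1-u)(1-z)^{h+n-2}}\quad(n\ge1),
\]
and we extract coefficients.
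\end{proof}

\subsection{Open orientable surfaces}

Let $\Sigma_{g,n}$ be $\Sigma_g$ with $n\ge1$ points removed, and put $\rho(i)=\sum_{l\ge0}\mu_{2g}(l)\,\mu_{n-1}(i-2l)$.

\begin{proposition}\label{prop:open}
For all $i,k\ge0$,
\[
\beta_i(B_k(\Sigma_{g,n}))=\sum_{j=0}^g q_{g,j}\Big([i\le k]\,\rho(i-j)+[i<k]\,\rho(i+j-2g-1)\Big).
\]
\end{proposition}

\begin{proof}
Here $H^0_c=0$, $H_c^2=\Q$, and $H^1_c$ has dimension $r=2g+n-1$. The cup product on $H^1_c$ is an alternating form of rank $2g$. Thus $U$ has a basis $p,y_1,\dots,y_r$ with $|p|=0$ and $|y_a|=1$, and $W$ has a basis $s,x_1,\dots,x_r$ with $|s|=1$ and $|x_a|=2$, such that $Ds=\omega$ and the other generators are cocycles. By \eqref{eq:cone} and Lemma \ref{lem:lefschetz},
\[
P_{\Sigma_{g,n}}=\frac{\sum_{j=0}^g q_{g,j}\,(z^j+tu^2z^{2g-j})}{(1-u)(1-z)^{n-1}(1-z^2)^{2g}}.
\]
Since $\rho(i)$ is the coefficient of $z^i$ in $(1-z)^{1-n}(1-z^2)^{-2g}$, the claim follows.
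\end{proof}

\section{Closed orientable surfaces}

\subsection{Setup}

Fix $g\ge0$. Take the basis of $H^*(\Sigma_g;\Q)$ consisting of the top class, a symplectic basis of $H^1$, and the unit. Let $p,y_a,v$ be the dual basis of $U$ and $s,x_a,w$ the dual basis of $W$, where $1\le a\le 2g$. The gradings are as follows.

\begin{center}
{\def\arraystretch{1.2}
\begin{tabular}{l|cccccc}
generator&$p$&$y_a$&$v$&$s$&$x_a$&$w$\\ \hline
degree&0&1&2&1&2&3\\
weight&1&1&1&2&2&2
\end{tabular}}
\end{center}

\noindent After rescaling the generators, the differential of $A_{\Sigma_g}$ is given by
\begin{equation}\label{eq:D}
Ds=\omega+pv,\qquad Dx_a=vy_a,\qquad Dw=v^2 .
\end{equation}

We regard $\Omega=\Q[x_1,\dots,x_{2g}]\otimes\Lambda$ as the algebra of polynomial differential forms, with de Rham differential $dx_a=y_a$. Then $D=vd$ on $\Omega$. A $j$-form whose coefficients are homogeneous of polynomial degree $m$ has degree and weight both equal to $j+2m$, so $d$ lowers degree and weight by one. The complex $(\Omega,d)$ is a tensor product of copies of $\Q[x]\to\Q[x]\,dx$, so its cohomology consists of the constants. This is the Poincar\'e lemma.

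Let $\EE=d\Omega$ be the space of exact forms. The form $\omega=d\sum_a x_{2a-1}y_{2a}$ is exact, so $L$ commutes with $d$ and preserves $\EE$. Define
\[
\CC=\coker(L:\EE\to\EE),\qquad \NN=\ker(L:\EE\to\EE).
\]
Let $c_i$ and $\nu_i$ be the dimensions of $\CC$ and $\NN$ in degree $i$, and set $C(t)=\sum c_it^i$ and $N(t)=\sum\nu_it^i$. Our first theorem reduces the problem to these two series.

\begin{thm}\label{thm:series}
For every $g\ge0$,
\[
P_{\Sigma_g}=t^2u+\frac{1+t^3u^3+(1+t^3u^2)\big(C(tu)+tu^2N(tu)\big)}{1-u}.
\]
\end{thm}

Our second theorem computes them. Put
\[
e(j,m)=\binom{2g+m}{j+m}\binom{j+m-1}{m},
\]
which vanishes unless $1\le j\le 2g$ and $m\ge0$.

\begin{thm}\label{thm:dimensions}
For every $g\ge0$ and every $i$,
\[
c_i=\sum_{\substack{j+2m=i\\ j\le g+1}}\big(e(j,m)-e(j-2,m)\big),\qquad
\nu_i=\sum_{\substack{j+2m=i\\ j\ge g}}\big(e(j,m)-e(j+2,m)\big),
\]
and every summand is nonnegative.
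\end{thm}

These theorems are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

\subsection{Results}

Extracting the coefficient of $t^iu^k$ in Theorem \ref{thm:series} gives every Betti number, including those of low degree.

\begin{corollary}\label{cor:betti}
For all $g,i,k\ge0$, with $c_i$ and $\nu_i$ given by Theorem \ref{thm:dimensions},
\[
\beta_i(B_k(\Sigma_g))=
\begin{cases}
c_i+c_{i-3}+\nu_{i-1}+\nu_{i-4}+[i\in\{0,3\}]&k>i\\
c_i+c_{i-3}+\nu_{i-4}+[i\in\{0,3\}]&k=i\\
c_{i-3}+[i=2]&k=i-1\\
0&k<i-1.
\end{cases}
\]
\end{corollary}

For example, in genus $2$ we find
\begin{align*}
C(t)&=4t+6t^2+10t^3+20t^4+25t^5+45t^6+51t^7+\cdots,\\
N(t)&=5t^2+4t^3+17t^4+15t^5+39t^6+\cdots.
\end{align*}
The stable Betti numbers, those with $k>i$, are therefore $1,4,6,16,28,48,75,114,\dots$, as tabulated in \cite{DCK}.

To recover the formulas of \cite{DCK} in their original shape, we use two identities, which are proved in Section \ref{sec:proof3}.

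\begin{proposition}\label{prop:conversion}
For $g\ge0$ and $i\ge2$, we have
\begin{equation}\label{eq:difference}
c_i-\nu_{i-2}=\binom{2g+i-2}{2g-2}
\end{equation}
and
\begin{equation}\label{eq:double}
c_i=\sum_{j=0}^{g-1}\sum_{m=0}^j(-1)^{g+j+1}\,\frac{2j-2m+2}{2j-m+2}\binom{R}{m,\,2j-m+1},
\end{equation}
where $R=\frac14\big(6j+2i+2g-2m+1+3(-1)^{i+j+g+m}\big)$.
\end{proposition}

Eliminating $\nu$ from Corollary \ref{cor:betti} by means of \eqref{eq:difference} yields the formulas of \cite[Corollaries 4.5--4.7]{DCK}, term for term.

\begin{corollary}\label{cor:DCK}
For $g\ge0$, $i\ge5$, and $k>i$, with $c_i$ given by \eqref{eq:double},
\begin{align*}
\beta_i(B_{i-1}(\Sigma_g))&=c_{i-3},\\
\beta_i(B_i(\Sigma_g))&=c_i+c_{i-2}+c_{i-3}-\binom{2g+i-4}{2g-2},\\
\beta_i(B_k(\Sigma_g))&=c_{i+1}+c_i+c_{i-2}+c_{i-3}-\binom{2g+i-1}{2g-2}-\binom{2g+i-4}{2g-2}.
\end{align*}
\end{corollary}

The two asymptotic statements \cite[Corollaries 4.8 and 4.9]{DCK} follow as well.

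\begin{corollary}
For $5\le i\le g$,
\[
\beta_i(B_k(\Sigma_g))=[i\le k]\binom{2g+i-2}{i}+[i\le k+1]\binom{2g+i-5}{i-3}.
\]
\end{corollary}

\begin{proof}
Theorem \ref{thm:dimensions} gives $\nu_l=0$ for $l<g$, so \eqref{eq:difference} gives $c_l=\binom{2g+l-2}{l}$ for $2\le l\le g+1$. Now apply Corollary \ref{cor:betti}.
\end{proof}

\begin{corollary}
Fix $g\ge1$. For $i\ge5$ of a given parity, each of the three Betti numbers in Corollary \ref{cor:DCK} is a polynomial in $i$ of degree $2g-1$ with rational coefficients.
\end{corollary}

\begin{proof}
For $i\geq 2$ of a given parity, $R$ is nonnegative and affine in $i$. The $(j,m)$ term of \eqref{eq:double} is thus a polynomial of degree $2j+1$, and its leading coefficient is positive when $j=g-1$. The other binomial coefficients in Corollary \ref{cor:DCK} have degree $2g-2$.
\end{proof}

\section{Proof of Theorem \ref{thm:series}}\label{sec:proof1}

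Let $A'\subset A_{\Sigma_g}$ be the subalgebra generated by all generators except $w$. By \eqref{eq:D}, the ideal $(v^2,w)=v^2A'\oplus wA'$ is the mapping cone of the isomorphism $v^2:A'\to v^2A'$, so it is acyclic. We may therefore replace $A_{\Sigma_g}$ by its quotient by this ideal, which is $M\oplus sM$ with
\[
M=\Q[p]\otimes(\Omega\oplus v\Omega),\qquad v^2=0,\qquad D|_M=vd,\qquad Ds=\theta:=\omega+pv .
\]
By \eqref{eq:cone}, it remains to find the kernel and cokernel of $\theta$ on
\[
H(M)=\Q[p]\otimes\big(\ker d\oplus v\Omega/v\EE\big).
\]

Let $\Omega_+\subset\Omega$ be the part of positive degree, and put $\EE'=v\Omega_+/v\EE$. By the Poincar\'e lemma, $\ker d=\Q\oplus\EE$, and $v\alpha\mapsto d\alpha$ is an isomorphism $\EE'\to\EE$. This isomorphism commutes with $L$ and lowers degree by $3$ and weight by $2$. Thus
\begin{equation}\label{eq:HM}
H(M)=\Q[p]\otimes\big(\Q\cdot 1\oplus\Q\cdot v\oplus\EE\oplus\EE'\big).
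\end{equation}
Let $\CC'$ and $\NN'$ be the cokernel and kernel of $L$ on $\EE'$. Their Poincar\'e series are $t^3u^2C(z)$ and $t^3u^2N(z)$.

Multiplication by $v$ kills $\EE$, because $v\,d\alpha=D\alpha$, and it kills $v$ and $\EE'$, because $v^2=0$. Since $\omega\in\EE$, we also have $v\omega=0$ in $H(M)$. The $\Q[p]$-linear map $\theta$ therefore acts on \eqref{eq:HM} by
\[
\theta\cdot1=\omega+pv,\qquad \theta\cdot v=0,\qquad \theta|_{\EE}=L,\qquad\theta|_{\EE'}=L .
\]

If a class has component $f(p)$ along $1$, then its image has component $pf(p)$ along $v$. A class in the kernel must then have $f=0$, and so
\[
\ker\theta=\Q[p]\otimes(\Q v\oplus\NN\oplus\NN').
\]
The cokernel is the quotient of $\Q[p]\otimes(\Q\oplus\Q v\oplus\CC\oplus\CC')$ by the submodule generated by $\omega+pv$. This element has degree and weight $2$, and it generates a free $\Q[p]$-module because its component along $v$ is $p$. Hence
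\begin{align*}
(1-u)P_{\ker\theta}&=t^2u+(1+t^3u^2)N(z),\\
(1-u)P_{\coker\theta}&=1+t^2u-t^2u^2+(1+t^3u^2)C(z).
\end{align*}
Substituting into \eqref{eq:cone} and applying Theorem \ref{thm:model} completes the proof. \qed

\section{Proof of Theorem \ref{thm:dimensions}}\label{sec:proof2}

Write $\Omega^j$ for the space of $j$-forms and $\EE^j=d\Omega^{j-1}$ for the exact ones. The following lemma is the key point.

\begin{lemma}\label{lem:maximal}
The map $L:\EE^j\to\EE^{j+2}$ is injective for $j\le g-1$ and surjective for $j\ge g$.
\end{lemma}

\begin{proof}
Since $\Omega^j=\Q[x_1,\dots,x_{2g}]\otimes\Lambda^j$, Lemma \ref{lem:lefschetz} holds with $\Omega$ in place of $\Lambda$. For $j\le g-1$, our map is a restriction of the injection $L:\Omega^j\to\Omega^{j+2}$. For $j\ge g$, the map $L:\Omega^{j-1}\to\Omega^{j+1}$ is surjective, so
\[
\EE^{j+2}=d\Omega^{j+1}=dL\Omega^{j-1}=Ld\Omega^{j-1}=L\EE^j.\qedhere
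\]
\end{proof}

Let $\EE^{j,m}\subset\EE^j$ consist of the forms whose coefficients are homogeneous of polynomial degree $m$. Its dimension is the classical dimension of a hook Schur module, and we recall the short verification.

\begin{lemma}\label{lem:hook}
We have $\dim\EE^{j,m}=e(j,m)$.
\end{lemma}

\begin{proof}
Both sides vanish unless $1\le j\le2g$ and $m\ge0$. In that range, the Poincar\'e lemma gives
\[
\dim\EE^{j,m}+\dim\EE^{j+1,m-1}=T,\qquad T=\binom{2g}{j}\binom{2g+m-1}{m}.
\]
Expanding the binomial coefficients gives
\[
e(j,m)=\frac{j(2g+m)}{2g(j+m)}\,T,\qquad e(j+1,m-1)=\frac{m(2g-j)}{2g(j+m)}\,T,
\]
and these also sum to $T$. The claim follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimensions}]
The operator $L$ preserves $m$. By Lemmas \ref{lem:maximal} and \ref{lem:hook}, the cokernel of $\EE^{j-2,m}\to\EE^{j,m}$ has dimension $e(j,m)-e(j-2,m)$ for $j\le g+1$ and vanishes otherwise. Likewise, the kernel of $\EE^{j,m}\to\EE^{j+2,m}$ has dimension $e(j,m)-e(j+2,m)$ for $j\ge g$ and vanishes otherwise. Since $\EE^{j,m}$ lies in degree $j+2m$, the theorem follows.
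\end{proof}

\section{Proof of Proposition \ref{prop:conversion}}\label{sec:proof3}

The Betti numbers have now been computed, and this section only changes the form of the answer. Let $E_l(t)$ be the Poincar\'e series of $\EE^l$ with respect to degree, and put $E=\sum_lE_l$. The Poincar\'e lemma says that, for every integer $l$,
\begin{equation}\label{eq:El}
E_l+tE_{l+1}=\binom{2g}{l}\frac{t^l}{(1-t^2)^{2g}}-[l=0].
\end{equation}
Summing over $l$ gives $(1+t)E=(1-t)^{-2g}-1$. By rank and nullity,
\[
C-t^2N=(1-t^2)E=(1-t)^{1-2g}-(1-t),
\]
which proves \eqref{eq:difference}.

For \eqref{eq:double}, put $C_l=E_l-t^2E_{l-2}$. Then $C_0=0$, and Lemma \ref{lem:maximal} gives $C=C_1+\dots+C_{g+1}$. By \eqref{eq:El}, for $0\le l\le g$,
\[
C_l+tC_{l+1}=\frac{q_{g,l}\,t^l}{(1-t^2)^{2g}}-[l=0]+t^2[l=2].
\]
Multiply this equation by $\big(t+(-t)^{l-g}\big)/(1+t)$, which is a Laurent polynomial with no positive powers of $t$, and sum over $0\le l\le g$. On the left, each of $C_1,\dots,C_{g+1}$ acquires the coefficient $t$. On the right, the last two terms contribute only in degrees at most $2$. Thus, in degrees $3$ and higher, $tC$ agrees with
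\[
F_g=\frac{t\,q_g(t)+(-t)^{-g}q_g(-t^2)}{(1+t)(1-t^2)^{2g}}.
\]

The polynomial $q_g(t)$ agrees with $(1-t^2)(1+t)^{2g}$ through degree $g+1$, because $\binom{2g}{g+1}=\binom{2g}{g-1}$. Hence $q_{g+1}(t)$ and $(1+t)^2q_g(t)$ differ by a scalar multiple of $t^{g+2}$. The operation $f(t)\mapsto tf(t)+(-t)^{-g-1}f(-t^2)$ kills $t^{g+2}$, so we may use $(1+t)^2q_g(t)$ in place of $q_{g+1}(t)$ in the definition of $F_{g+1}$. The terms involving $q_g(-t^2)$ then cancel in the sum
\[
F_{g+1}+t^{-1}F_g=\frac{\big(t(1+t)^2+(1-t^2)^2\big)\,q_g(t)}{(1+t)(1-t^2)^{2g+2}}=\frac{(1+t^3)\,q_g(t)}{(1-t^2)^{2g+2}}.
\]
Since $F_0=1$, we obtain
\[
F_g=(-t)^{-g}+\sum_{j=0}^{g-1}\sum_{m=0}^j(-1)^{g+j+1}q_{j,m}\,t^{j+m+1-g}\,\frac{1+t^3}{(1-t^2)^{2j+2}}.
\]

For $i\ge2$, the number $c_i$ is the coefficient of $t^{i+1}$ in this expression. Separating even and odd $r$, we see that the coefficient of $t^r$ in $(1+t^3)(1-t^2)^{-2j-2}$ is $\binom{R}{2j+1}$, where $R=\frac14\big(8j+2r+1+3(-1)^r\big)$. Taking $r=i+g-j-m$ gives the value of $R$ in the proposition. Finally,
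\[
q_{j,m}=\binom{2j+1}{m}-\binom{2j+1}{m-1}=\frac{2j-2m+2}{2j-m+2}\binom{2j+1}{m},
\]
and $\binom{R}{2j+1}\binom{2j+1}{m}=\binom{R}{m,\,2j-m+1}$. This proves \eqref{eq:double}. \qed

\end{document}
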